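\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\DeclarePairedDelimiter{\dbr}{\llbracket}{\rrbracket}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Cmd}{\mathrm{Cmd}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Coend}{\mathsf{Coend}}
\newcommand{\Comod}{\mathrm{Comod}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Cosem}{\mathrm{Cosem}}
\newcommand{\Costr}{\mathrm{Costr}}
\newcommand{\op}{\mathrm{op}}
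\newcommand{\id}{\mathrm{id}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\sets}[1]{#1\text{-}\Set}

\begin{document}

\title[Costructure and cosemantics via connected components]{The
  costructure--cosemantics adjunction\\via connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garner proved that taking comodels is the right adjoint of an
  idempotent adjunction between accessible monads and accessible
  comonads on $\Set$, whose fixpoints are the presheaf monads and
  comonads of small categories. We give a short, elementary proof. It
  rests on two facts: the coendomorphism monad of a set-valued functor
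  is the presheaf monad of its category of connected components; and a
  state of a comodel of a presheaf monad reads just one coordinate of
  each computation. That the comodels of an arbitrary monad form a
  presheaf category, and even that they are comonadic, then follows
  formally. Accessibility is never used, so the theorem holds for all
  monads and comonads on $\Set$. We also recover Garner's explicit
  descriptions of the two adjoints.
\end{abstract}
\maketitle

\section{Introduction}

A monad $\T$ on $\Set$ can be read as a notion of effectful
computation~\cite{Moggi}, and a \emph{comodel} of $\T$ as a state
machine against which such computations are
run~\cite{PowerShkaravska,Uustalu}. Power and
Shkaravska~\cite{PowerShkaravska} observed that the comodels of a
Lawvere theory are the coalgebras of a comonad, and asked which
comonads arise in this way. Garner's answer~\cite{Garner} concerns the
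\emph{costructure--cosemantics adjunction}
\begin{equation}\label{eq:adj}
  \Costr \colon \Cmd(\Set) \rightleftarrows \Mnd(\Set)^\op \colon \Cosem,
  \qquad \Costr \dashv \Cosem,
\end{equation}
which he constructs for accessible monads and comonads. Here
$\Cosem(\T)$ is the comonad whose coalgebras are the $\T$-comodels. The
two adjoints are the dual and the Sweedler dual of Katsumata, Rivas and
Uustalu~\cite{KRU}.

Each small category $\B$ has a \emph{presheaf monad} $\T_\B$ and a
\emph{presheaf comonad} $\Q_\B$, recalled in
Section~\ref{sec:presheaf}. The main theorem of~\cite{Garner} is the
accessible case of the following.

\begin{Thm*}
  The adjunction~\eqref{eq:adj} exists for arbitrary monads and
  comonads on $\Set$, and is idempotent. A monad is a fixpoint just
  when it is a presheaf monad, and a comonad is a fixpoint just when it
  is a presheaf comonad.
\end{Thm*}

The proof in~\cite{Garner} begins with the comodels of a general
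accessible monad. These are shown to be comonadic, either by the theory
of locally presentable categories or by constructing a ``behaviour
category'' from the syntax of $\T$. The comonad is identified as a
presheaf comonad using Diers' characterisation of functors that
preserve connected limits~\cite{Diers}, together with the
correspondence between polynomial comonads and
categories~\cite{ACU,AhmanUustalu}. Finally, an equational presentation
of $\T_\B$ is established, and its comodels are computed from the
equations.

We need none of these steps. We work in the larger adjunction between
monads and \emph{categories over $\Set$}, which is available before
anything is known about comonadicity, and make two calculations.
\begin{enumerate}[(a)]
\item The left adjoint sends each $U \colon \A \to \Set$ in its domain
  to a presheaf monad. The category involved is the full subcategory of
  $[\A,\Set]$ on the connected components of $U$, so there are no
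  axioms to check (Proposition~\ref{prop:components}).
\item The comodels of $\T_\B$ are the left $\B$-sets. This comes from a
  single substitution in $\T_\B$ (Proposition~\ref{prop:local}).
\end{enumerate}
It follows that the left adjoint takes its values in fixpoints. The
right adjoint must then do the same, and this says that the comodels of
\emph{every} monad form a presheaf category. Thus the structure of the
comodels of a general monad is an output of the argument; beforehand,
we need only a size estimate. Apart from the Yoneda lemma, the one
result we quote is that comonad morphisms correspond to functors
between categories of coalgebras.

Several ingredients come from earlier work. The larger adjunction is
the structure--semantics adjunction of Lawvere and
Dubuc~\cite{Lawvere,Dubuc}, which Garner also uses to construct
$\Costr$. Calculation~(a) extends to an arbitrary functor $U$ the idea
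of~\cite[\S6.1]{Garner}, where a comonad is split into connected
summands; its special case Example~\ref{ex:yoneda} is the Yoneda
argument of~\cite[\S7.2]{Garner}. The statement of~(b) is
in~\cite[\S\S3.3, 7.2]{Garner}, and the operations we use to prove it
generate the presentation of $\T_\B$ given there, which goes back to
Johnstone~\cite{Johnstone}. Our contribution is the general form of~(a),
the direct proof of~(b), the formal deduction of the rest, and the
removal of accessibility. Among later work, Garner, Renata and
Wu~\cite{GRW} give a localic refinement of the behaviour category for
monads with rank, building on the classification of comodels
in~\cite{Garner}; and Fairbanks, Carlson and Spivak~\cite{FCS} attach a
small category to any comonad on $\Set$, as a coreflection with respect
to their continuous maps. We use the results of neither.

The paper is arranged as follows. Section~\ref{sec:background} gives
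the definitions and sets up the larger adjunction.
Section~\ref{sec:idempotency} proves the theorem.
Section~\ref{sec:calculating}, on which the theorem does not depend,
recovers the other three main results of~\cite{Garner}, which describe
the two adjoints explicitly on objects and morphisms.

\section{Comodels and costructure}\label{sec:background}

\subsection{Monads and their comodels}

Sets are small, while categories may be large. We write $\Mnd$ and
$\Cmd$ for the categories of all monads and all comonads on $\Set$. We
present a monad $\T$ by its sets $T(A)$, its units, written $a \in
T(A)$ for $a \in A$, and its substitutions $t(u) \in T(B)$ for $t \in
T(A)$ and $u \in T(B)^A$. Monad morphisms preserve units and
substitution. We write $\id \in T(1)$ for the unit at the element of
$1 = \{0\}$, and put
\[
  t \gg v = t(\lambda a.\,v) \qquad\text{and}\qquad t^\flat = t \gg \id.
\]
The operation $\gg$ is associative, and $t \gg v = t^\flat \gg v$.

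\begin{Defn}[Comodel]
  A \emph{$\T$-comodel} is a set $S$ of \emph{states} with
  co-operations $\dbr{t} \colon S \to A \times S$, for all sets $A$ and
  all $t \in T(A)$, such that
  \begin{equation}\label{eq:comodel}
    \dbr{a}(s) = (a,s), \qquad
    \dbr{t(u)}(s) = \dbr{u_a}(s') \ \text{ where } \dbr{t}(s) = (a,s').
  \end{equation}
  Homomorphisms are functions commuting with the co-operations. We
  write $U_\T \colon \Comod(\T) \to \Set$ for the forgetful functor.
\end{Defn}

For $m \in T(1)$, let $m \cdot s$ be the second component of
$\dbr{m}(s)$. By~\eqref{eq:comodel},
\begin{equation}\label{eq:command}
  \dbr{t}(s) = (a,s') \implies s' = t^\flat \cdot s,
  \qquad\text{and}\qquad \dbr{v}(m \cdot s) = \dbr{m \gg v}(s).
\end{equation}

For a comonad $\Q$, we write $U^\Q \colon \Coalg(\Q) \to \Set$ for the
forgetful functor from its Eilenberg--Moore coalgebras. A comonad
morphism $h \colon \mathsf{P} \to \Q$ induces the functor
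$(X,\xi) \mapsto (X, h_X \xi)$ over $\Set$. We use the textbook fact
that the resulting functor
\begin{equation}\label{eq:EM}
  \Cmd \to \CAT/\Set, \qquad \Q \mapsto U^\Q
\end{equation}
is fully faithful; it is dual to~\cite[Chapter~3, Theorem~6.3]{BarrWells}.

\subsection{The structure--semantics adjunction}

\begin{Defn}[Coendomorphism monad]
  A functor $U \colon \A \to \Set$ is \emph{cotractable} if
  $\Nat(U, A \times U)$ is a set for each set $A$. In this case, these
  sets form the \emph{coendomorphism monad} $\Coend(U)$. Its unit at
  $a$ is the $a$th coproduct injection, and $t(u)$ is the composite of
  $t \colon U \to A \times U$ with the copairing of the maps
  $u_a \colon U \to B \times U$. We write $\K$ for the full subcategory
  of $\CAT/\Set$ on the cotractable functors.
\end{Defn}

\begin{Lemma}\label{lem:size}
  For every comonad $\Q$ and monad $\T$ on $\Set$, the functors $U^\Q$
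  and $U_\T$ are cotractable.
\end{Lemma}

\begin{proof}
  It suffices to find a set of objects whose components determine each
  $\tau \colon U \to A \times U$. For $U^\Q$, the cofree coalgebra $Q2$
  will do. Indeed, any function $\chi \colon X \to 2$ on a coalgebra is
  $\varepsilon\chi'$ for a homomorphism $\chi' \colon X \to Q2$. So if
  $\tau_X(x) = (a,y)$, then $\tau_{Q2}(\chi' x)$ determines $a$ and
  $\chi(y)$; and as $\chi$ varies, this determines $y$.

  For $U_\T$, each state $s$ lies by~\eqref{eq:command} in the
  subcomodel $\{m \cdot s : m \in T(1)\}$. So $\tau$ is determined by
  its components at comodels carried by subsets of $T(1)$. These form a
  set, because a comodel structure is determined by the $\dbr{t}$ with
  $t \in T(2)$: if $\dbr{t}(s) = (a,s')$, then
  $\dbr{t(\chi)}(s) = (\chi(a),s')$ for each $\chi \colon A \to 2$.
\end{proof}

\begin{Prop}[Structure/semantics]\label{prop:strsem}
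  The assignments $LU = \Coend(U)$ and $R\T = U_\T$ form an adjunction
  \begin{equation}\label{eq:big}
    L \colon \K \rightleftarrows \Mnd^\op \colon R, \qquad L \dashv R,
  \end{equation}
  whose counit at $\T$ is the monad morphism $\T \to \Coend(U_\T)$
  given by $t \mapsto \dbr{t}$.
\end{Prop}

\begin{proof}
  A monad morphism $\T \to \Coend(U)$ and a functor
  $\A \to \Comod(\T)$ over $\Set$ consist of the same data: functions
  $\dbr{t}_X \colon UX \to A \times UX$ which are natural in $X \in \A$
  and satisfy~\eqref{eq:comodel} for each $X$. This identification is
  natural in $\T$ and $U$.
\end{proof}

An object is a \emph{fixpoint} of an adjunction if the unit or counit at
that object is invertible. The adjunction is \emph{idempotent} if both
adjoints take their values in fixpoints.

\subsection{Presheaf monads and comonads}\label{sec:presheaf}

Let $\B$ be a small category, and let $\B_b$ be the set of its maps with
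domain $b$.

\begin{Defn}[Presheaf monad and comonad]
  The monad $\T_\B$ has $T_\B(A) = \prod_{b} (A \times \B_b)$. Writing
  $t[b]$ for the $b$th coordinate of $t$, its structure is
  \begin{equation}\label{eq:TB}
    a[b] = (a,1_b), \qquad
    t(u)[b] = (a',gf) \ \text{ where } t[b] = (a,f),\ u_a[\cod f] = (a',g).
  \end{equation}
  The comonad $\Q_\B$ has $Q_\B(X) = \sum_b X^{\B_b}$, with
  \[
    \varepsilon(b,\varphi) = \varphi(1_b), \qquad
    \delta(b,\varphi) = \bigl(b, \lambda f.\,(\cod f, \lambda g.\,\varphi(gf))\bigr).
  \]
  A \emph{presheaf monad} or \emph{comonad} is one isomorphic to some
  $\T_\B$ or $\Q_\B$.
\end{Defn}

\begin{Defn}[Left $\B$-set]
  A \emph{left $\B$-set} is a set $X$ with a function
  $p \colon X \to \ob \B$ and elements $f \ast x \in X$, for $x \in X$
  and $f \in \B_{px}$, such that
  \begin{equation}\label{eq:Bset}
    1_{px} \ast x = x, \qquad p(f \ast x) = \cod f, \qquad
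    g \ast (f \ast x) = (gf) \ast x.
  \end{equation}
  Maps preserve $p$ and $\ast$. We write
  $U^\B \colon \sets{\B} \to \Set$ for the forgetful functor.
\end{Defn}

Taking the fibres of $p$ gives an equivalence
$\sets{\B} \simeq [\B,\Set]$. Moreover, a function $X \to Q_\B(X)$ has
the form $x \mapsto (px, \lambda f.\,f \ast x)$; the counit law is then
the first equation of~\eqref{eq:Bset}, and coassociativity is the other
two. The maps also agree, so that
\begin{equation}\label{eq:coalg}
  \Coalg(\Q_\B) \cong \sets{\B} \quad \text{over } \Set.
\end{equation}

\section{Idempotency}\label{sec:idempotency}

\subsection{Coendomorphism monads are presheaf monads}

Call a set-valued functor \emph{connected} if its category of elements
is non-empty and connected; representable functors are examples. Any
$U \colon \A \to \Set$ is uniquely a disjoint union of connected
subfunctors $U_b$, its \emph{components}. A natural transformation from
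a connected functor to a coproduct lands in exactly one summand.

\begin{Defn}[Category of components]
  For cotractable $U$, the category $\B_U$ has the components of $U$ as
  objects, and $\B_U(b,c) = \Nat(U_b,U_c)$.
\end{Defn}

This category is small: distinct components have distinct
characteristic maps $U \to 2 \times U$, and each $U_b \to U_c$ extends
by the identity to a map $U \to U$. Each set $UX$ is a left $\B_U$-set,
where $px$ is the component containing $x$ and $f \ast x = f_X(x)$. This
gives a functor $K_U \colon \A \to \sets{\B_U}$ over $\Set$.

\begin{Prop}\label{prop:components}
  For each cotractable $U$ there is a monad isomorphism
  $\T_{\B_U} \cong \Coend(U)$. It sends $t$ to the transformation
  $\dbr{t}$ given by
  \begin{equation}\label{eq:run}
    \dbr{t}(x) = (a, f \ast x) \quad \text{where } t[px] = (a,f).
  \end{equation}
\end{Prop}

\begin{proof}
  Since each $U_b$ is connected,
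  \[
    \Nat(U, A \times U)
    \cong \prod_b \Nat\Bigl(U_b, \sum_{a,c} U_c\Bigr)
    \cong \prod_b \sum_{a,c} \Nat(U_b,U_c) \cong T_{\B_U}(A),
  \]
  and from right to left this bijection is~\eqref{eq:run}. It clearly
  preserves units. If $t[b] = (a,f)$ and $u_a[\cod f] = (a',g)$, then
  $\dbr{t}$ followed by the copairing of the $\dbr{u_a}$ sends $U_b$ by
  $gf$ into the $a'$th copy of $U$. By~\eqref{eq:TB}, so does
  $\dbr{t(u)}$.
\end{proof}

\begin{Ex}\label{ex:yoneda}
  The functor $U^\B$ is cotractable, by~\eqref{eq:coalg} and
  Lemma~\ref{lem:size}. It is the disjoint union of the functors
  $X \mapsto p^{-1}(b)$. These are represented by the left $\B$-sets
  $\B_b$, with $p = \cod$ and action by composition, and so they are the
  components. By the Yoneda lemma, the maps from the $b$th component to
  the $c$th are the $f \ast (-)$ for $f \in \B(b,c)$. Hence
  $\B_{U^\B} \cong \B$, and~\eqref{eq:run} gives an isomorphism
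  $\T_\B \cong \Coend(U^\B)$.
\end{Ex}

\subsection{Presheaf monads are fixpoints}

\begin{Prop}\label{prop:local}
  For each small category $\B$, formula~\eqref{eq:run} defines an
  isomorphism $\sets{\B} \cong \Comod(\T_\B)$ over $\Set$.
\end{Prop}

\begin{proof}
  By Example~\ref{ex:yoneda}, formula~\eqref{eq:run} makes each left
  $\B$-set into a comodel, and each map of these into a homomorphism.
  Define $\get \in T_\B(\ob\B)$ by $\get[b] = (b,1_b)$. For
  $f \in \B_b$, define $\hat f \in T_\B(1)$ by $\hat f[b] = (0,f)$ and
  $\hat f[c] = (0,1_c)$ for $c \neq b$. In the comodel of a left
  $\B$-set, we recover $p$ from $\dbr{\get}$ and the action from the
  $\dbr{\hat f}$. So our functor is injective on objects and fully
  faithful. It remains to show that every comodel $S$ is in its image.

  By~\eqref{eq:TB} we have $\get(u)[b] = u_b[b]$. In particular
  $\get^\flat = \id$, so $\dbr{\get}(s) = (ps,s)$ for some
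  $p \colon S \to \ob\B$. We claim that a state $s$ reads only the
  coordinate $ps$:
  \begin{equation}\label{eq:local}
    t[ps] = t'[ps] \implies \dbr{t}(s) = \dbr{t'}(s).
  \end{equation}
  Indeed, put $u_{ps} = t$ and $u_c = t'$ for $c \neq ps$. Then
  $\get(u) = t'$, and so
  $\dbr{t'}(s) = \dbr{u_{ps}}(s) = \dbr{t}(s)$.

  Now define $f \ast s = \hat f \cdot s$ for $f \in \B_{ps}$. If
  $t[ps] = (a,f)$, then $t$ agrees at $ps$ with $\hat f \gg a$, so
  \eqref{eq:local} gives $\dbr{t}(s) = (a, f \ast s)$. Thus
  \eqref{eq:run} holds in $S$. Apply it to $\id$, to $\hat f \gg \get$
  and to $\hat f \gg \hat g$, whose coordinates at $ps$ are
  $(0,1_{ps})$, $(\cod f,f)$ and $(0,gf)$. Comparing
  with~\eqref{eq:comodel} yields, in turn, the three
  axioms~\eqref{eq:Bset}.
\end{proof}

\begin{Cor}\label{cor:fix}
  Every presheaf monad is a fixpoint of~\eqref{eq:big}.
\end{Cor}

\begin{proof}
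  Under Proposition~\ref{prop:local}, the counit $t \mapsto \dbr{t}$ at
  $\T_\B$ becomes the isomorphism of Example~\ref{ex:yoneda}.
\end{proof}

\subsection{Idempotency of the costructure--cosemantics adjunction}

What remains is formal.

\begin{Thm}\label{thm:big}
  The adjunction~\eqref{eq:big} is idempotent. Its fixpoints are the
  presheaf monads and the functors isomorphic over $\Set$ to some
  $U^\B$. For every monad $\T$, the functor
  $K_{U_\T} \colon \Comod(\T) \to \sets{\B_{U_\T}}$ is an isomorphism.
\end{Thm}

\begin{proof}
  Write $\eta$ and $\varepsilon$ for the unit and counit. Each $LU$ is a
  presheaf monad by Proposition~\ref{prop:components}, and so a fixpoint
  by Corollary~\ref{cor:fix}. The triangle identity
  $R\varepsilon \circ \eta R = 1$ shows that $R$ preserves fixpoints, so
  each $RLR\T$ is a fixpoint. The same identity makes $R\T$ a retract
  of $RLR\T$. By naturality, $\eta_{R\T}$ is then a retract of the
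  isomorphism $\eta_{RLR\T}$, and hence is invertible. This proves
  idempotency.

  A fixpoint $\T \cong LR\T$ is a presheaf monad by
  Proposition~\ref{prop:components}; the converse is
  Corollary~\ref{cor:fix}. On the other side, the composite
  \[
    U \xrightarrow{\ \eta_U\ } RLU \cong R\T_{\B_U} \cong U^{\B_U}
  \]
  of the unit with the isomorphisms of
  Propositions~\ref{prop:components} and~\ref{prop:local} is $K_U$,
  since both isomorphisms are given by~\eqref{eq:run}. So $K_U$ is
  invertible for each fixpoint $U$, and in particular for $U = R\T$.
  Conversely, $U^\B \cong R\T_\B$ is a fixpoint.
\end{proof}

\begin{Thm}\label{thm:main}
  For every monad $\T$ on $\Set$ there is a comonad $\Cosem(\T)$ whose
  category of coalgebras is isomorphic over $\Set$ to $\Comod(\T)$. The
  functor $\Cosem \colon \Mnd^\op \to \Cmd$ has the left adjoint
  $\Costr(\Q) = \Coend(U^\Q)$. This adjunction is idempotent, and its
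  fixpoints are the presheaf monads and the presheaf comonads. The same
  statements hold with all monads and comonads required to be
  accessible.
\end{Thm}

\begin{proof}
  By Lemma~\ref{lem:size}, the functor~\eqref{eq:EM} embeds $\Cmd$ fully
  in $\K$. By Theorem~\ref{thm:big} and~\eqref{eq:coalg}, the fixpoints
  in $\K$, which include all values of $R$, are up to isomorphism the
  images of the presheaf comonads. So $R$ factors through $\Cmd$ up to
  isomorphism, giving $\Cosem$, and~\eqref{eq:big} restricts to an
  idempotent adjunction with the stated fixpoints. Finally, $Q_\B$ and
  $T_\B \cong (\prod_b \B_b) \times (-)^{\ob\B}$ are small coproducts of
  representables. So both adjoints take accessible values, and the
  adjunction restricts once more.
\end{proof}

\section{Calculating the two adjoints}\label{sec:calculating}

Garner describes $\Cosem$ and $\Costr$ by means of two \emph{behaviour
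  categories}, one for a monad and one for a comonad. We now show that
both are instances of $\B_U$. We write $\B_\T = \B_{U_\T}$ and
$\B_\Q = \B_{U^\Q}$.

\subsection{Functoriality}

\begin{Defn}[Cofunctor~\cite{HigginsMackenzie,Aguiar}]
  A \emph{cofunctor} $F \colon \B \rightsquigarrow \C$ consists of
  functions $F \colon \ob\B \to \ob\C$ and
  $F_b \colon \C_{Fb} \to \B_b$ such that $F_b(1_{Fb}) = 1_b$ and,
  writing $b' = \cod F_b(f)$, we have $Fb' = \cod f$ and
  $F_b(gf) = F_{b'}(g) \circ F_b(f)$. Small categories and cofunctors
  form a category $\mathrm{Cof}$.
\end{Defn}

A cofunctor $F$ induces a monad morphism $\T_F \colon \T_\C \to \T_\B$,
with $T_F(t)[b] = (a,F_b f)$ where $t[Fb] = (a,f)$. It also induces a
comonad morphism $\Q_F \colon \Q_\B \to \Q_\C$, with
$Q_F(b,\varphi) = (Fb,\varphi F_b)$. On coalgebras, the latter gives the
functor $\Sigma_F \colon \sets{\B} \to \sets{\C}$ which replaces $p$ by
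$Fp$ and lets $f$ act on $x$ as $F_{px}(f)$.

Now let $H \colon U \to V$ be a map of $\K$, so that
$U = VH = \sum_c V_cH$. Each component $U_b$ lies in exactly one
$V_cH$; we put $\B_H(b) = c$. For a map $f \colon V_c \to V_{c'}$, we let
$(\B_H)_b(f)$ be the restriction of $fH$ to $U_b$, which lands in a
single component of $U$ contained in $V_{c'}H$. Restriction respects
identities and composition, so $\B_H \colon \B_U \rightsquigarrow \B_V$
is a cofunctor, and $\B_{(-)}$ is a functor $\K \to \mathrm{Cof}$.

\begin{Thm}\label{thm:natural}
  There are isomorphisms $\Cosem(\T) \cong \Q_{\B_\T}$ and
  $\Costr(\Q) \cong \T_{\B_\Q}$, natural in $\T$ and $\Q$.
\end{Thm}

\begin{proof}
  The isomorphisms come from Theorem~\ref{thm:big} and
  Proposition~\ref{prop:components}. By construction we have
  $K_V H = \Sigma_{\B_H} K_U$, which gives the naturality of the first.
  Substituting this equation in~\eqref{eq:run} gives
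  $\dbr{t}H = \dbr{T_{\B_H}(t)}$, which is the naturality of the second.
\end{proof}

\subsection{The behaviour category of a comonad}

For $x \in Q1$, let $Q_x \subseteq Q$ be the subfunctor of elements sent
to $x$ by $Q! \colon QA \to Q1$.

\begin{Prop}\label{prop:comonad}
  The objects of $\B_\Q$ are the elements $x \in Q1$, and the maps with
  domain $x$ are the natural transformations $\tau \colon Q_x \to \id$.
  The identity is the restriction of $\varepsilon$. The codomain of
  $\tau$ is the $y$ for which $\tau^\sharp = \tau Q \circ \delta$ maps
  $Q_x$ into $Q_y$, and the composite of $\tau$ with
  $\upsilon \colon Q_y \to \id$ is $\upsilon \circ \tau^\sharp$. A
  comonad morphism $h \colon \mathsf{P} \to \Q$ induces the cofunctor
  given by $x \mapsto h_1(x)$ and $\tau \mapsto \tau \circ h|_{P_x}$.
\end{Prop}

\begin{proof}
  Write $U = U^\Q$, and $G$ for its right adjoint. Since $G1$ is the
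  terminal coalgebra, the components $U_x$ are the fibres of the maps to
  $G1$, and $U_xG = Q_x$. The adjunction $U \dashv G$ gives a bijection
  $\Nat(U_x,U) \cong \Nat(U_xG,\id)$, sending $f$ to
  $\tau = \varepsilon \circ fG$. Its inverse is given on a coalgebra
  $(X,\xi)$ by $f(s) = \tau_X(\xi s)$. Taking $\xi = \delta$ shows that
  $fG = \tau^\sharp$, which gives the codomains and composites.
  Replacing $\xi$ by $h_X\xi$ gives the last claim.
\end{proof}

\subsection{The behaviour category of a monad}

\begin{Defn}[Admissible behaviour~\cite{Garner,GRW}]
  An \emph{admissible behaviour} of $\T$ is a natural transformation
  $\beta \colon T \to \id$ such that
  $\beta(t(u)) = \beta(t \gg u_{\beta(t)})$ for all $t$ and $u$. For
  $m \in T(1)$ we put $(\partial_m\beta)(t) = \beta(m \gg t)$. We write
  $\sim_\beta$ for the least equivalence relation on $T(1)$ such that
  $t(u) \sim_\beta t \gg u_{\beta(t)}$ for all $t \in T(A)$ and
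  $u \in T(1)^A$, and $[m]$ for the class of $m$.
\end{Defn}

\begin{Rk}
  We require naturality explicitly, as in~\cite[\S2.3]{GRW}. The arXiv
  version of~\cite{Garner} lists only its consequence $\beta(a) = a$.
  That is too weak: for the monad $\mathbb{N} \times (-)$, it would
  allow $\beta_A(n,a)$ to be a fixed element of $A$ whenever $n > 0$.
\end{Rk}

\begin{Prop}\label{prop:monad}
  The objects of $\B_\T$ are the admissible behaviours, and
  \[
    \B_\T(\beta,\gamma) = \{m \in T(1) : \partial_m\beta = \gamma\}/{\sim_\beta}.
  \]
  Identities are $[\id]$, and $[n] \circ [m] = [m \gg n]$. Under the
  isomorphism $\Comod(\T) \cong \sets{\B_\T}$, a state $s$ lies over its
  behaviour $\beta_s \colon t \mapsto \pi_1\dbr{t}(s)$, and
  $[m] \ast s = m \cdot s$. A monad morphism $h \colon \T \to \T'$
  induces the cofunctor $\B_{\T'} \rightsquigarrow \B_\T$ given by
  $\beta \mapsto \beta h$ and $[m] \mapsto [h(m)]$.
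\end{Prop}

\begin{proof}
  By~\eqref{eq:comodel}, each $\beta_s$ is natural and
  $\dbr{t(u)}(s) = \dbr{t \gg u_{\beta_s(t)}}(s)$. So $\beta_s$ is
  admissible, and $m \cdot s$ depends only on the
  $\sim_{\beta_s}$-class of $m$. Homomorphisms preserve behaviour, so
  $U_\T$ is the disjoint union, over admissible $\beta$, of the
  subfunctors $U_\beta$ of states of behaviour $\beta$. We show that
  $U_\beta$ is represented by a comodel on
  $F_\beta = T(1)/{\sim_\beta}$; this is the classifying comodel
  of~\cite[\S5.3]{Garner}.

  For $t \in T(A)$, put
  $\theta(t) = (\beta(t),[t^\flat]) \in A \times F_\beta$. The
  definitions of admissibility and of $\sim_\beta$ give
  \begin{equation}\label{eq:theta}
    \theta(t(u)) = \theta(t \gg u_{\beta(t)}).
  \end{equation}
  Define $\dbr{v}([m]) = \theta(m \gg v)$. This is well defined, since
  \eqref{eq:theta} applied to $t(\lambda a.\,u_a \gg v)$ gives
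  $\theta(t(u) \gg v) = \theta(t \gg u_{\beta(t)} \gg v)$. The first
  comodel axiom, $\theta(m \gg a) = (a,[m])$, holds by naturality of
  $\beta$. For the second, put $w = m \gg v$. Then
  $\dbr{v}([m]) = (\beta(w),[w^\flat])$, and
  \[
    \dbr{v(u)}([m]) = \theta(w(u)) = \theta(w^\flat \gg u_{\beta(w)})
    = \dbr{u_{\beta(w)}}([w^\flat]).
  \]

  In this comodel, $[m] = m \cdot [\id]$ has behaviour
  $\partial_m\beta$; in particular, $[\id]$ has behaviour $\beta$. For
  any state $s$ of behaviour $\beta$, the function
  $[m] \mapsto m \cdot s$ is a homomorphism by~\eqref{eq:command}, and
  it is the only one sending $[\id]$ to $s$. Thus $F_\beta$ represents
  $U_\beta$, and the $U_\beta$ are the components of $U_\T$. By the
  Yoneda lemma, $\Nat(U_\beta,U_\gamma) \cong U_\gamma(F_\beta)$, which
  is the stated hom-set, with $[m]$ acting as $s \mapsto m \cdot s$.
  Composition is as stated because
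  $n \cdot (m \cdot s) = (m \gg n) \cdot s$. The last claim holds
  because restricting a $\T'$-comodel along $h$ interprets $t$ as
  $\dbr{h(t)}$.
\end{proof}

Propositions~\ref{prop:comonad} and~\ref{prop:monad} identify $\B_\Q$
and $\B_\T$, and the cofunctors between them, with those
of~\cite{Garner}. The last clause of Theorem~\ref{thm:big} is therefore
Garner's classification of comodels as presheaves on the behaviour
category, and Theorem~\ref{thm:natural} gives his factorisations of
$\Cosem$ and $\Costr$ through $\mathrm{Cof}$, in each case without the
hypothesis of accessibility.

\end{document}
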